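\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\def\tr{\mathop{\rm tr}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}

\begin{document}

\begin{center}
{\large \bf Factorial Reduction and Polynomial Continued Fractions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A polynomial continued fraction has factorial reduction if the numerators and denominators of its convergents share a divisor of factorial size. We determine, in every even degree, which polynomials occur as partial numerators of such a fraction. For quadratic partial numerators we find all the fractions with factorial reduction, which settles conjectures of Ben David, Nimri, Mendlovic, Manor and Kaminer. We also obtain necessary conditions on the partial denominators in every degree, and show that they are sufficient in a quartic case.
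\end{abstract}

\section{Introduction}

Computer searches have produced a large number of formulas for classical constants in the shape
\[
a(0)+\cfrac{b(1)}{a(1)+\cfrac{b(2)}{a(2)+\cdots}},
\]
where $a(x)$ and $b(x)$ are polynomials; see Raayoni et al.\ \cite{Raa}. The convergents $P_n/Q_n$ are given by the solutions of
\begin{equation}\label{rec}
u_n=a(n)u_{n-1}+b(n)u_{n-2}
\end{equation}
with $(P_{-1},P_0)=(1,a(0))$ and $(Q_{-1},Q_0)=(0,1)$. Throughout the paper, $a,b\in\Q[x]$ and
\begin{equation}\label{hyp}
\deg b=2d\ge 2,\qquad \deg a\le d,\qquad a\ne0,\qquad b(n)\ne0\quad(n=1,2,\ldots).
\end{equation}

Suppose first that $a,b\in\Z[x]$. Then $P_n$ and $Q_n$ are at most $C^n\,n!^{\,d}$ in absolute value, for some constant $C$. The pair $(a,b)$ is said to have \emph{factorial reduction} if the factorial cancels, that is, if
\[
g_n=\gcd(P_n,Q_n)\ge n!^{\,d}/C^n\qquad(n\ge1)
\]
for some $C$. Passing from $(a,b)$ to $(ca,c^2b)$ multiplies $P_n$ by $c^{n+1}$ and $Q_n$ by $c^n$, so the notion extends to rational coefficients. The best known example is
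\[
a(x)=34x^3+51x^2+27x+5,\qquad b(x)=-x^6,
\]
where the cancellation is essential to Ap\'ery's proof \cite{Ap} that $\zeta(3)$ is irrational.

Ben David, Nimri, Mendlovic, Manor and Kaminer \cite{BD} singled out this property and asked which pairs have it. Elimelech et al.\ \cite{El} later used it as the main test in a large search for new formulas. For quadratic $b$, the experiments in \cite{BD} led to conjectures which we restate as follows.

\begin{conj}\label{conj}
Let $b$ be quadratic, with leading coefficient $B$ and roots $x_1,x_2$.
\begin{itemize}
\item There is a polynomial $a$ such that $(a,b)$ has factorial reduction if and only if $x_1,x_2\in\Q$, and then there are infinitely many.
\item If $x_1,x_2\in\Q$, these polynomials are given by the two families
\begin{equation}\label{fam}
a(x)=\Big(\frac Bm-m\Big)x+k,\qquad a(x)=k(2x+1-x_1-x_2),\qquad k,m\in\Q .
\end{equation}
\end{itemize}
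\end{conj}

Factorial reduction has been verified for various explicit families, see \cite{BD,Da,El}. We know of no proof that it fails outside the expected ones. We will prove the first part of Conjecture~\ref{conj}, together with its correct form in every even degree (Theorem~\ref{exist}). We will also prove the second part, with one correction: the first family requires $m^2\ne-B$ (Theorem~\ref{class}). In higher degree we restrict the leading coefficients of $a$, and we settle the quartic case with rational roots and a double characteristic root (Theorems~\ref{nec} and \ref{quartic}). We do not list all pairs in arbitrary degree.

The method is to replace $g_n$ by the content of the transfer matrix of \eqref{rec}, which can be studied one prime at a time. Primes larger than $n$ detect the irrational roots of $b$. Primes smaller than $n$ are governed by the trace of the transfer matrix over one period modulo $p$, and we compute the two leading terms of this trace.

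Several ingredients are classical. The count of large prime factors of polynomial values is due to Chebyshev and Nagell \cite{Nag}. The continued fractions used for the existence statement are those that Euler attached to series. The transfer matrix over one period is the $p$-curvature of a difference equation \cite[Chapter 5]{PS}, and deducing rational exponents from it follows Katz's treatment \cite{Katz} of differential equations.

Section 2 contains the general tools. In Section 3 we determine the admissible polynomials $b$. Section 4 treats quadratic $b$, and Section 5 treats $b$ of any even degree with rational roots.

\section{The Transfer Matrix and Reduction Modulo $p$}

Put
\[
M(x)=\begin{pmatrix}0&b(x)\\1&a(x)\end{pmatrix},\qquad
M_{m,n}=M(m+1)\cdots M(n),\qquad M_n=M_{0,n}.
\]
Then
\[
\begin{pmatrix}P_{n-1}&P_n\\Q_{n-1}&Q_n\end{pmatrix}=\begin{pmatrix}1&a(0)\\0&1\end{pmatrix}M_n,
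\qquad \det M_n=\pm\Delta_n,\qquad \Delta_n=\prod_{k=1}^n b(k).
\]
When $a,b\in\Z[x]$, the greatest common divisor of the entries of $M_n$ is
\[
c_n=\gcd(g_{n-1},g_n).
\]
Clearly $c_n\mid c_{n+1}$ and $c_n^2\mid\Delta_n$. Constants implied by $O(\cdot)$ may depend on $a$ and $b$, but not on $n$ or on the prime $p$.

\begin{defi}
For $N\in GL_2(\Q)$, let $v_p(N)$ be the least $p$-adic valuation of an entry. The \emph{defects} of $N$ are
\[
\delta_p(N)=v_p(\det N)-2v_p(N)\ge0,\qquad \delta(N)=\sum_p\delta_p(N)\log p .
\]
\end{defi}

The number $\delta_p(N)$ is unchanged if $N$ is multiplied by a scalar, or on either side by an element of $GL_2(\Z_{(p)})$. Moreover,
\begin{equation}\label{tri}
\delta_p(N^{-1})=\delta_p(N),\qquad \delta_p(NN')\le\delta_p(N)+\delta_p(N').
\end{equation}
If $q$ is a common denominator of the entries of $N$, then
\begin{equation}\label{den}
\delta(N)\le 2\log q+\log|\det N| .
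\end{equation}

\begin{lem}\label{crit}
The pair $(a,b)$ has factorial reduction if and only if $\delta(M_n)=O(n)$. In that case $\delta(M_{m,n})=O(n)$ uniformly for $0\le m\le n$.
\end{lem}
\pf Passing to $(ca,c^2b)$ replaces $M(x)$ by a scalar multiple of its conjugate by ${\rm diag}(c,1)$. This changes $\delta(M_n)$ by $O(1)$, so we may assume that $a,b\in\Z[x]$. Then
\begin{equation}\label{dc}
\delta(M_n)=\log|\Delta_n|-2\log c_n=2d\,n\log n-2\log c_n+O(n).
\end{equation}
Since $g_n\ge c_n$, the condition is sufficient.

For the converse, let $n$ be so large that $\alpha=a(n+1)\ne0$, and put $\beta=b(n+1)$. Let $y_0,y_1$ be the columns of $M_n/c_n$ and $y_2=\beta y_0+\alpha y_1$. The greatest common divisor of the entries of $y_j$ is $g_{n-1+j}/c_n$. Fix $p$, and let $i_j$ be its valuation. We have $\min(i_0,i_1)=0$. From $\det(y_0,y_1)$ and $\det(y_1,y_2)$ we see that
\[
\max(i_0,i_1,i_2)\le v_p(\Delta_n/c_n^2)+v_p(\beta).
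\]
If $i_1=0$, then $\min(i_0,i_2)\le v_p(\alpha)$. If $i_0=0$, then $\min(i_1,i_2)\le v_p(\beta)$. In both cases $i_0+i_1+i_2\le v_p(\alpha\beta^2\Delta_n/c_n^2)$. Hence
\[
g_{n-1}g_ng_{n+1}\le|\alpha|\beta^2\,c_n|\Delta_n| .
\]
Factorial reduction therefore gives $\log c_n\ge d\,n\log n-O(n)$, and \eqref{dc} applies. The last assertion follows from \eqref{tri}. \qed

\medskip
We now reduce modulo a prime. Write
\[
a(x)=Ax^d+A_1x^{d-1}+\cdots,\qquad b(x)=Bx^{2d}+B_1x^{2d-1}+\cdots,
\]
where $A$ may be zero, and set
\begin{equation}\label{DL}
D=A^2+4B,\qquad L=2BA_1-A(dB+B_1).
\end{equation}
In characteristic $p$ we write $X=x^p-x$ and
\[
\Pi(x)=M(x+1)\cdots M(x+p),\qquad \tau_p=\tr\Pi(x).
\]
Since the trace is cyclic, $\tau_p$ is invariant under $x\mapsto x+1$. So it is a polynomial in $X$.

\begin{lem}\label{norm}
Let $K$ be an algebraically closed field of characteristic $p$ containing the coefficients of $a$ and $b$. Suppose that $r(x)=\lambda x^d(1+e/x+\cdots)\in K((1/x))$, with $\lambda\ne0$, satisfies
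\begin{equation}\label{ric}
r(x)r(x-1)=a(x)r(x-1)+b(x).
\end{equation}
Then $(1,r(x))$ is a left eigenvector of $\Pi(x)$, with eigenvalue
\[
\lambda^p\big(X^d+(e^p-e)X^{d-1}\big)+O\big(x^{p(d-1)-1}\big).
\]
\end{lem}
\pf Equation \eqref{ric} says that $(1,r(x-1))M(x)=r(x-1)\,(1,r(x))$. As $r(x+p)=r(x)$, we obtain an eigenvector with eigenvalue $\prod_{j=0}^{p-1}r(x+j)$. Truncating the series $r$, we can write
\[
r(x)=\lambda x^{d-p}\prod_{i=1}^p(x+\gamma_i)\cdot\big(1+O(x^{-p-1})\big),\qquad \sum_i\gamma_i=e .
\]
It remains to use $\prod_{j=0}^{p-1}(x+j+\gamma)=X+\gamma^p-\gamma$. \qed

\begin{lem}\label{trace}
Let $a,b\in\Z[x]$ and $p\nmid 2B$. Then, in $\F_p[X]$,
\[
\tau_p=AX^d+\frac{L}{2B}\Big(1-\Big(\frac Dp\Big)\Big)X^{d-1}+\mbox{\rm lower terms},
\]
where $\big(\frac Dp\big)$ is the Legendre symbol.
\end{lem}
\pf First let the coefficients of $a$ and $b$ be indeterminates over $\F_p$. The leading terms of \eqref{ric} give $\lambda^2=A\lambda+B$, so $\lambda_\pm=(A\pm\sqrt D)/2$. Each further coefficient of $r$ is found by dividing by $2\lambda-A=\pm\sqrt D$. Thus there are two solutions $r_\pm$. The second coefficient of \eqref{ric} gives $e\lambda(2\lambda-A)=dB+B_1+A_1\lambda$, that is,
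\[
e_\pm=\eta\pm\frac{L}{2B\sqrt D},\qquad \eta=\frac{dB+B_1}{2B}.
\]
The two eigenvectors from Lemma~\ref{norm} are independent, so $\tau_p$ is the sum of their eigenvalues. Its coefficient of $X^d$ is $A^p$, and its coefficient of $X^{d-1}$ is
\[
\sum_\pm\lambda_\pm^p(e_\pm^p-e_\pm)=A^p(\eta^p-\eta)+\Big(\frac L{2B}\Big)^p-\frac L{2B}\,D^{(p-1)/2}.
\]
Only $2B$ occurs as a denominator here, so the identity can be specialized to values in $\F_p$, even when $D=0$. \qed

\section{The case when $b(x)$ is arbitrary}

We first show that an irrational root of $b$ has to be cancelled by its integer shifts.

\begin{lem}\label{pair}
Suppose that $(a,b)$ has factorial reduction. Let $f$ be an irreducible factor of $b$ of degree at least $2$. For $j\in\Z$, let $m_j$ be the multiplicity of $f(x)$ in $b(x+j)$, and let $\mu=\sum_jm_j$. Then $\mu$ is even, and $2m_j\le\mu$ for all $j$.
\end{lem}
\pf We may assume that $a,b,f\in\Z[x]$ and that $f$ is primitive. After shifting $f$, we have $m_0>0$, and $m_j=0$ outside an interval $0\le j\le r$. Let
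\[
N(x)=M(x)M(x+1)\cdots M(x+r)=f(x)^\nu N_1(x),
\]
where $N_1$ has entries in $\Z[x]$, not all divisible by $f$. Put $\gamma=\mu-2\nu$. This is the defect of $N(x)$ for the $f$-adic valuation, and the defect of $M(x+j)$ for that valuation is $m_j$. By the analogue of \eqref{tri},
\[
m_j\le\gamma+(\mu-m_j).
\]
So it suffices to prove that $\gamma=0$. Assume that $\gamma\ge1$.

We have $\det N_1=f^\gamma w$, where $f$ is coprime to $w$ and to some entry of $N_1$. Hence, for every sufficiently large prime $p$ and every $k\ge1$ with $p\mid f(k)$,
\begin{equation}\label{block}
\delta_p(N(k))=\gamma\, v_p(f(k)).
\end{equation}
For integers $h\notin[0,r]$, the resultant $\rho(h)$ of $f(x)$ and $b(x+h)$ is a nonzero integer, and $\log|\rho(h)|=O(\log(2+|h|))$. If $p\mid f(k)$ and $p\nmid\rho(h)$, then $p\nmid b(k+h)$.

Let $n=JH$, where $J$ will be fixed and $H$ tends to infinity. Divide $\{1,\ldots,n\}$ into $J$ windows of $H$ consecutive integers. A \emph{hit} is a pair $(p,k)$ with $p>n$ prime, $1\le k\le n$ and $p\mid f(k)$. Its weight is $v_p(f(k))\log p$.

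Let $d_f=\deg f$, and let $\omega(p)$ be the number of roots of $f$ modulo $p$. For all but finitely many $p\le n$, Hensel's lemma gives
\[
v_p\Big(\prod_{k\le n}f(k)\Big)=\frac{\omega(p)\,n}{p-1}+O\Big(\frac{\log n}{\log p}\Big),
\]
and for each remaining prime this valuation is $O(n)$. Since
\[
\sum_{p\le n}\frac{\omega(p)\log p}{p}=\log n+O(1)
\]
(see \cite{Nag}), the total weight of the hits is $(d_f-1)n\log n+O(n)$.

Call a hit $(p,k)$ \emph{good} if $k,\ldots,k+r$ lie in one window and $p\nmid\rho(h)$ for all $h\notin[0,r]$ with $|h|\le H$. The hits violating the first condition have total weight $O(J\log n)$. For large $n$, each prime belongs to at most $d_f$ hits, and each hit has $v_p(f(k))\le d_f$. So the hits violating the second condition have total weight at most
\[
d_f^2\sum_{|h|\le H,\ h\notin[0,r]}\log|\rho(h)|\le C_1H\log n,
\]
where $C_1$ does not depend on $J$. Fix $J>2C_1$. The good hits then have total weight at least $\frac12n\log n-O(n)$.

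Let $(p,k)$ be a good hit, and let $W$ be the product of the matrices $M(i)$ over its window. All factors of $W$ outside the block $N(k)$ are invertible modulo $p$. By \eqref{block}, $\delta_p(W)\ge v_p(f(k))$. Also, $p$ cannot have two good hits $k<k'$ in one window: since $f\mid b$ we have $p\mid b(k)$, whereas the hit $k'$ being good gives $p\nmid b(k)$. Therefore
\[
\sum_{i=0}^{J-1}\delta\big(M_{iH,(i+1)H}\big)\ge\frac12n\log n-O(n).
\]
By Lemma~\ref{crit} the left side is $O(n)$, a contradiction. \qed

\medskip
This condition turns out to be the only obstruction.

\begin{theo}\label{exist}
Let $b\in\Q[x]$ have degree $2d\ge2$ and no positive integer root. There is a polynomial $a$ satisfying \eqref{hyp} such that $(a,b)$ has factorial reduction if and only if
\begin{equation}\label{form}
b(x)=\ell(x)\prod_{i}f_i(x)f_i(x+r_i),
\end{equation}
where $\ell,f_i\in\Q[x]$, all roots of $\ell$ are rational, and the $r_i$ are positive integers. In that case there are infinitely many such $a\in\Q[x]$.
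\end{theo}
\pf Suppose that $a$ exists, and let $f$ be as in Lemma~\ref{pair}. List the shifts of $f$ dividing $b$, with multiplicity, as $f(x+j_1),\ldots,f(x+j_\mu)$, where $j_1\le\cdots\le j_\mu$. No index occurs more than $\mu/2$ times, so $j_i<j_{i+\mu/2}$ for $i\le\mu/2$. Pairing these factors gives \eqref{form}.

Conversely, assume \eqref{form}. The degree of $\ell$ is even, so $-\ell=\ell_1\ell_2$ with $\deg\ell_1=\deg\ell_2$. For $\xi\in\Q^*$, put
\[
s(x)=\xi\,\ell_1(x)\prod_if_i(x+r_i),\qquad t(x)=\xi^{-1}\ell_2(x)\prod_if_i(x),
\]
and take $a(x)=s(x)+t(x+1)$. Then $b=-st$, and infinitely many nonzero polynomials $a$ arise in this way. With $G(x)=\left(\begin{smallmatrix}1&-t(x)\\0&1\end{smallmatrix}\right)$ we have
\[
M(x)G(x+1)=G(x)\begin{pmatrix}t(x)&0\\1&s(x)\end{pmatrix}.
\]
Writing $S_k=s(1)\cdots s(k)$ and $T_k=t(1)\cdots t(k)$, we obtain
\[
G(1)^{-1}M_n\,G(n+1)=T_n\begin{pmatrix}1&0\\ \sum_{k=1}^nS_{k-1}/T_k&S_n/T_n\end{pmatrix}.
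\]
The contribution of $f_i$ to $S_{k-1}/T_k$ is
\[
\frac{f_i(k+1)\cdots f_i(k+r_i-1)}{f_i(1)\cdots f_i(r_i)},
\]
which is a polynomial in $k$ because $r_i\ge1$. Thus $S_{k-1}/T_k$ is the product of a polynomial in $k$, the $k$-th power of a rational number, and quotients $(\alpha)_{k-1}/(\beta)_{k-1}$ of rising factorials with $\alpha,\beta\in\Q$. By Siegel's estimate \cite[Chapter II]{Sie}, such quotients with $k\le n$ have a common denominator at most $C^n$.

Since $S_n/T_n=s(n)S_{n-1}/T_n$ and $|S_n/T_n|\le C^n$, inequality \eqref{den} bounds the defect of the triangular matrix by $O(n)$. The matrices $G(k)$ have determinant $1$ and bounded denominators. Hence $\delta(M_n)=O(n)$, and Lemma~\ref{crit} applies. \qed

\medskip
For $d=1$, condition \eqref{form} says that the roots of $b$ are rational. This proves the first part of Conjecture~\ref{conj}.

\begin{ex}
Neither $(x^2+1)(x^2+2)$ nor $(x^2+1)^2$ has the form \eqref{form}. So it is not enough for $b$ to be a product of two factors of equal degree, or even a square. On the other hand,
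\[
b(x)=(x^2+1)\big((x+5)^2+1\big)
\]
admits factorial reduction, although it has no rational root.
\end{ex}

\section{The case when $b(x)$ is quadratic}

Here $d=1$, so that $a(x)=Ax+A_1$ and $L=2BA_1-A(B+B_1)$. We can find the factorial order of $c_n$ for every pair. Let $E$ be the splitting field of $b$ over $\Q$, and put
\[
\kappa=\begin{cases}
1/[E:\Q],&\mbox{if $L=0$},\\[2pt]
1/[E(\sqrt D):\Q],&\mbox{if $L\ne0$ and $D\ne0$},\\[2pt]
0,&\mbox{if $L\ne0$ and $D=0$}.
\end{cases}
\]

\begin{theo}\label{order}
Let $a,b\in\Z[x]$ satisfy \eqref{hyp} with $d=1$. Then
\[
\log c_n=\kappa\, n\log n+O(n).
\]
\end{theo}
\pf Each fixed prime contributes $O(n)$ to $\log c_n$, because $v_p(\Delta_n)=O(n)$. We therefore discard the primes dividing $2B$, and those dividing any of $L$, $D$ and the discriminant of $b$ that is nonzero.

Suppose that $p>n$ and $p\mid c_n$. No factor $M(k)$ vanishes modulo $p$, so at least two factors are singular. Thus $p$ divides $b(k)$ and $b(k')$ for some $k<k'\le n$, and hence divides $B(k+k')+B_1$. This integer vanishes for only finitely many pairs $k,k'$. So $p=O(n)$ for large $n$. As $v_p(\Delta_n)=O(1)$ for $p>n$, these primes contribute $O(n)$ in total.

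Now let $p\le n$. If $b$ has no root modulo $p$, then $p\nmid c_n$. Assume that it has one. The matrices $N_k=M_{kp,(k+1)p}$ have a common reduction $\overline N$ modulo $p$. By Lemma~\ref{trace},
\[
\tr\overline N=\frac L{2B}\Big(1-\Big(\frac Dp\Big)\Big).
\]
If this is nonzero, then $\overline N$ is not nilpotent. Then $M_{kp}\equiv\overline N^{\,k}\not\equiv0$ for all $k$, and again $p\nmid c_n$.

Suppose that the trace is zero. Either $b$ has two distinct roots modulo $p$, or it has a double rational root. In both cases $p^2\mid\det N_k$, and $\overline N$ is nilpotent. We claim that
\begin{equation}\label{low}
v_p(M_{mp})\ge m-1 .
\end{equation}
This is clear if $\overline N=0$. Otherwise, after conjugating all $N_k$ by one element of $GL_2(\Z_{(p)})$, we have $\overline N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The condition $p^2\mid\det N_k$ forces the lower left entry of $N_k$ to be divisible by $p^2$. It follows that
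\[
{\rm diag}(p,1)\,N_k\,{\rm diag}(p,1)^{-1}\equiv0\pmod p
\]
for every $k$, which proves \eqref{low}. Together with $c_n^2\mid\Delta_n$, this gives
\[
\frac np-2\le v_p(c_n)\le\frac n{p-1}+O\Big(\frac{\log n}{\log p}\Big).
\]

Let $\mathcal S$ be the set of primes for which $b$ has a root and the trace is zero. Summing over the primes, we find that
\[
\log c_n=n\sum_{p\le n,\ p\in\mathcal S}\frac{\log p}p+O(n).
\]
Up to finitely many elements, $\mathcal S$ is the set of primes that split completely in $E$ if $L=0$. It is the set of those that split completely in $E(\sqrt D)$ if $LD\ne0$, and it is empty in the remaining case. These fields are abelian. By Mertens' theorem for arithmetic progressions, the last sum is $\kappa\log n+O(1)$. \qed

\medskip
The second part of Conjecture~\ref{conj} now follows, in its corrected form.

\begin{theo}\label{class}
Let $b(x)=B(x-x_1)(x-x_2)$, and let $a$ satisfy \eqref{hyp}. Then $(a,b)$ has factorial reduction if and only if $x_1,x_2\in\Q$ and $a$ belongs to one of the families \eqref{fam}, where $m\ne0$ and $m^2\ne-B$ in the first family.
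\end{theo}
\pf The value of $\kappa$ is unchanged on passing to $(ca,c^2b)$. By Lemma~\ref{crit}, \eqref{dc} and Theorem~\ref{order}, factorial reduction holds exactly when $\kappa=1$. This means that $E=\Q$ and that either $L=0$ or $D$ is a nonzero square.

The condition $L=0$ says that $a$ is proportional to
\[
2Bx+B+B_1=B(2x+1-x_1-x_2).
\]
The other condition says that $\lambda^2-A\lambda-B$ has two distinct rational roots. Writing them as $-m$ and $B/m$, we get $A=B/m-m$ and $m^2\ne-B$. \qed

\begin{ex}
All four values of $\kappa$ occur:
\[
\begin{array}{c|cccc}
(a,b)&(2x+1,\ x^2)&(x+1,\ x^2)&(x,\ x^2+1)&(2x+2,\ -x^2)\\ \hline
\kappa&1&1/2&1/4&0
\end{array}
\]
The last pair has the shape of the first family in \eqref{fam}, with $m=-1$. It shows that the restriction $m^2\ne-B$ is needed.
\end{ex}

\section{The case when $b(x)$ has only rational roots}

We return to arbitrary $d$. Factorial reduction now determines the whole trace $\tau_p$ for almost every prime.

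\begin{lem}\label{nil}
Let $a,b\in\Z[x]$, and suppose that all roots of $b$ are rational and that $(a,b)$ has factorial reduction. Let $\mathcal P$ be the set of primes $p\ge4d$ with $p\nmid B$ and $\tau_p\ne AX^d$. Then
\[
\sum_{p\in\mathcal P}\frac{\log p}{p}<\infty .
\]
\end{lem}
\pf Let $p\in\mathcal P$, $p\le n$ and $m=\lfloor n/p\rfloor$. Modulo $p$ we have $\det\Pi(x)=-BX^{2d}$, while $\tau_p$ has order $j\le d-1$ in $X$. So the eigenvalues of $\Pi(x)$ have orders $j$ and $2d-j$ in $X$, and $\tr\Pi(x)^m$ has order exactly $mj$. Consequently the reduction of
\[
F(x)=\tr\big(M(x+1)\cdots M(x+mp)\big)\in\Z[x]
\]
is nonzero, and has a zero of order exactly $mj$ at each point of $\F_p$. Thus there is a multiset $\Theta$ of $pmj\le dn$ integral elements of $\overline{\Q}_p$ such that
\[
v_p(F(k))=\sum_{\theta\in\Theta}v_p(k-\theta)\qquad(k\in\Z).
\]

Put $Y=4d^2n$. For each $\theta$, choose an integer $k_\theta\in[0,Y)$ maximizing $v_p(k_\theta-\theta)$. Let $U$ be the set of the other integers in $[0,Y)$, so that $|U|\ge Y-dn$. For $k\in U$ we have $v_p(k-\theta)\le v_p(k-k_\theta)$, whence
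\[
\sum_{k\in U}v_p(k-\theta)\le v_p\big(k_\theta!\,(Y-1-k_\theta)!\big)\le\frac Y{p-1}.
\]
We also have $v_p(M_{k,k+mp})\le v_p(F(k))$ and $v_p(\det M_{k,k+mp})\ge2dm$. Therefore
\[
\sum_{0\le k<Y}\delta_p(M_{k,k+mp})\ge2dm(Y-dn)-\frac{2pmjY}{p-1}
\ge2mY\Big(d-\frac14-\frac{(d-1)p}{p-1}\Big)\ge mY .
\]

The matrix $M_{k+mp,k+n}$ has fewer than $p$ factors. Its determinant, and hence its defect at $p$, contributes only $O(\log n/\log p)$. By \eqref{tri},
\[
\frac1Y\sum_{0\le k<Y}\delta_p(M_{k,k+n})\ge\frac np-O\Big(\frac{\log n}{\log p}\Big).
\]
Multiply by $\log p$ and sum over $p\in\mathcal P$, $p\le n$. The left side is $O(n)$ by Lemma~\ref{crit}. The right side is $n\sum(\log p)/p-O(n)$, and the lemma follows. \qed

\medskip
One more invariant is needed when $D=0$. In that case $\lambda=A/2$ is nonzero, and $b=-\lambda^2st$ for some monic $s,t\in\Q[x]$ of degree $d$. Fix such a factorization and write
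\begin{align*}
a(x)/\lambda&=2x^d+a_1x^{d-1}+a_2x^{d-2}+\cdots,\\
s(x)&=x^d+s_1x^{d-1}+s_2x^{d-2}+\cdots,\\
t(x+1)&=x^d+t_1x^{d-1}+t_2x^{d-2}+\cdots .
\end{align*}
Since $B_1=B(s_1+t_1-d)$, the condition $L=0$ reads $a_1=s_1+t_1$. We define
\[
I(e)=e(e-1)+(t_1-s_1)e+s_2+t_2-a_2 .
\]

\begin{theo}\label{nec}
Suppose that all roots of $b$ are rational and that $(a,b)$ has factorial reduction. Then $L=0$, or $D$ is a nonzero square in $\Q$. If $D=0$, then in addition the roots of $I$ are rational.
\end{theo}
\pf We may assume that $a,b\in\Z[x]$. Suppose that $L\ne0$ and that $D$ is not a nonzero square. By Lemma~\ref{trace}, every large prime with $\big(\frac Dp\big)\ne1$ lies in $\mathcal P$. The sum of $(\log p)/p$ over these primes diverges, contrary to Lemma~\ref{nil}.

Now let $D=0$, so that $L=0$, and suppose that $I$ is irreducible over $\Q$. Let $p$ be a large prime modulo which $I$ is irreducible, and let $e\notin\F_p$ be a root. Substituting $r(x)=\lambda t(x+1)w(x)$ turns \eqref{ric} into
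\[
t(x+1)w(x)+\frac{s(x)}{w(x-1)}=\frac{a(x)}{\lambda}.
\]
We look for a solution $w=1+e/x+w_2/x^2+\cdots$. The coefficients of $x^d$, $x^{d-1}$ and $x^{d-2}$ agree because $a_1=s_1+t_1$ and $I(e)=0$. For $k\ge2$, the unknown $w_k$ first appears in the coefficient of $x^{d-k-1}$, with the factor $2e+t_1-s_1-k$. This factor is nonzero since $e\notin\F_p$, so a solution exists.

By Lemma~\ref{norm}, $\Pi(x)$ has an eigenvalue whose expansion begins with $\lambda(X^d+(e^p-e)X^{d-1})$, and $e^p\ne e$. But $\det\Pi(x)=\lambda^2X^{2d}$, so if $\tau_p$ were $2\lambda X^d$, the only eigenvalue would be $\lambda X^d$. Hence $p\in\mathcal P$. These primes have density $1/2$, again contrary to Lemma~\ref{nil}. \qed

\begin{ex}
Let $b(x)=Bx^{2d}$, and suppose that $A^2+4B$ is not a nonzero square. Then factorial reduction forces $A_1=dA/2$. This accounts for the leading terms $34x^3+51x^2$ in Ap\'ery's fraction. For
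\[
a(x)=(2x+1)(x^2+x+c),\qquad b(x)=-x^6,
\]
we have $D=L=0$ and $I(e)=(e+1)^2-(2c-1)$. So factorial reduction is possible only if $2c-1$ is a square in $\Q$.
\end{ex}

For $d=1$, Theorem~\ref{class} shows that the conditions of Theorem~\ref{nec} are sufficient. The same is true for $d=2$ and $D=0$. We use three standard facts about $G$-operators \cite{And,And2,DGS}.
\begin{itemize}
\item[(G1)] A Fuchsian operator of order two over $\Q(z)$ with singularities in $\{0,1,\infty\}$ and rational exponents is a $G$-operator. (It is a twist of a Gauss hypergeometric operator with rational parameters.)
\item[(G2)] A product of $G$-operators is a $G$-operator.
\item[(G3)] If $\sum y_nz^n\in\Q[[z]]$ is annihilated by a $G$-operator, then $y_0,\ldots,y_n$ have a common denominator at most $C^{n+1}$.
\end{itemize}

\begin{theo}\label{quartic}
Let $b$ be quartic with rational roots, and let $D=0$. Then $(a,b)$ has factorial reduction if and only if $L=0$ and the roots of $I$ are rational.
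\end{theo}
\pf Necessity is Theorem~\ref{nec}. For sufficiency, let $(u_n)$ be a rational solution of \eqref{rec}. Put $T_n=t(1)\cdots t(n)$, $y_n=u_n/(\lambda^nT_{n+1})$ and $\tilde a=a/\lambda$. Then
\[
t(n+1)y_n-\tilde a(n)y_{n-1}+s(n)y_{n-2}=0\qquad(n\ge1).
\]
With $\vartheta=z\,d/dz$, the operator
\[
\mathcal L=t(\vartheta+1)-z\,\tilde a(\vartheta+1)+z^2s(\vartheta+2)
\]
therefore maps $\sum_{n\ge0}y_nz^n$ to a polynomial of degree at most $1$. Explicitly,
\begin{align*}
\mathcal L=(1-z)^2\vartheta^2&+\big(t_1-(4+a_1)z+(4+s_1)z^2\big)\vartheta\\
&+t_2-(2+a_1+a_2)z+(4+2s_1+s_2)z^2 .
\end{align*}
The points $0$ and $\infty$ are regular singular, with rational exponents because $t$ and $s$ have rational roots. Since $a_1=s_1+t_1$, the coefficient of $\vartheta$ vanishes at $z=1$. So this point is regular singular too. Its indicial polynomial is
\[
\rho(\rho-1)+(4+s_1-t_1)\rho+(s_2+t_2-a_2+2+s_1-t_1)=I(-\rho-1),
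\]
and its exponents are rational.

By (G1) and (G2), $(d/dz)^2\mathcal L$ is a $G$-operator. By (G3), the denominators of the $y_n$ grow at most exponentially. Applying this to both rows of $M_n$, we see that the entries of $M_n/(\lambda^nT_n)$ have a common denominator at most $C^n$. The determinant of this matrix is $s(1)\cdots s(n)/T_n$, which is at most $C^n$ in absolute value. By \eqref{den} we get $\delta(M_n)=O(n)$, and Lemma~\ref{crit} completes the proof. \qed

\begin{ex}
For $a(x)=2x^2+2x+c$ and $b(x)=-x^4$, we have $I(e)=e^2+e+1-c$. This pair has factorial reduction exactly when $c=\alpha^2+\alpha+1$ for some $\alpha\in\Q$.
\end{ex}

\noindent{\it Remark 1.} When $d=2$ and $D\ne0$, the associated differential operator has four singular points and an accessory parameter. Already for $a(x)=Ax^2+Ax+c$ and $b(x)=Bx^4$, the question is a variant of Zagier's problem on Ap\'ery-like recurrences \cite{Zag}. We leave this case open.

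\end{document}
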